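\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\d{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\one{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The exact rate of convergence to equilibrium\\
for nonlocal Fokker-Planck equations}
\author{Claude}
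\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential rate of convergence to equilibrium for
$\partial_tu=\e^{-2}(J_\e*u-u)+\div(xu)$, where $J$ is a centred probability
measure with covariance $2I$ and no regularity. In $L^1$ with a weight of order
$k$ the rate is $\min\{1,k,\beta/\e^2\}$, where $1-\beta$ is the largest mass
that $J$ gives to a hyperplane through the origin. Below an explicit threshold
in $\e$ this is the rate of the local equation, and it holds with a constant
that stays bounded as $\e\to0$. This sharpens theorems of Mischler--Tristani and
Ca\~nizo--Tassi, and removes their smoothness and extra moment assumptions. More
generally, we find the best uniform rate for any bounded family of L\'evy
diffusions, and the essential spectral radius of each semigroup. We also obtain
the nonlocal-to-local limit, uniformly in time, at the optimal order.
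\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLFP}\tag{NLFP}
  \partial_tu=\frac1{\e^2}(J_\e*u-u)+\div(xu),\qquad t\ge0,\quad x\in\R^d,
\end{equation}
with $0<\e\le1$. The kernel $J$ is a Borel probability measure such that
\begin{equation}\label{eq:J}
  \int z\,J(\mathrm dz)=0,\qquad \int z_iz_j\,J(\mathrm dz)=2\delta_{ij},
\end{equation}
and $J_\e$ is its image under $z\mapsto\e z$. The formal limit as $\e\to0$ is
\begin{equation}\label{FP}\tag{FP}
  \partial_tv=\Delta v+\div(xv),
\end{equation}
whose equilibrium is the standard Gaussian density $G$.

Ca\~nizo and Tassi \cite[Theorem 1.1]{CT} proved that solutions of \eqref{NLFP}
approach equilibrium in weighted $L^1$ norms like $Ce^{-\gamma t}$, with $C$ and
$\gamma>0$ independent of $\e$. They assume that $J$ has a density in $L^p$ for
some $p>1$ and a moment of order greater than two. Their $\gamma$ comes from
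Harris's theorem and is not sharp. Earlier, Mischler and Tristani
\cite[Section 1.3]{MT} had suggested that every rate below $1$ should be
attainable, and that atomic kernels should be admissible. We find the exact rate
for every kernel and every $\e$.

\paragraph{Summary of main results}
Throughout, $w$ is one of the weights
\[
  w(x)=(1+|x|)^k\quad(0<k<\infty),\qquad\text{or}\qquad w(x)=e^{a|x|}\quad(a>0),
\]
and in the second case we set $k=\infty$. We write $\norm u_w=\int w\d|u|$, and
$\M_w$, $L^1_w$ for the corresponding spaces of measures and functions. The
space $W^{m,1}_w$ has norm
$\norm f_{m,w}=\sum_{|\alpha|\le m}\norm{\partial^\alpha f}_w$. If $S_t$ is the
solution semigroup of \eqref{NLFP}, let
\begin{equation}\label{eq:N}
  N_\e(t):=\sup\Big\{\norm{S_tf}_w:\ f\in L^1_w,\ \norm f_w\le1,\ \int f=0\Big\}.
\end{equation}
The rate depends on the kernel only through the number
\[
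  \beta:=\min_{|\omega|=1}J(\{z:z\cdot\omega\ne0\}).
\]
The minimum is attained (see Section \ref{sec:symbols}), so $0<\beta\le1$ by
\eqref{eq:J}. If $J$ has a density then $\beta=1$.

\begin{theorem}\label{thm:main}
Let $J$ be a probability measure satisfying \eqref{eq:J} and $\norm J_w<\infty$.
For each $\e\in(0,1]$, equation \eqref{NLFP} has a unique probability
equilibrium $F_\e$, and the family $(F_\e)$ is bounded in $L^1_w$. Set
\[
  \gamma_\e:=\min\Big\{1,\ k,\ \frac\beta{\e^2}\Big\}.
\]
\begin{enumerate}[(i)]
\item Let $\e_0\in(0,1]$, $0<\gamma\le\min\{1,k\}$ and $\gamma<\beta/\e_0^2$.
There is $C$ such that, for all $\e\in(0,\e_0]$ and $t\ge0$, we have
$N_\e(t)\le Ce^{-\gamma t}$ and
\[
  \norm{u(t)-F_\e}_w\le Ce^{-\gamma t}\norm{u_0-F_\e}_w
\]
for every solution whose initial datum is a probability measure in $\M_w$.

\item For all $\e\in(0,1]$ and $t\ge0$ we have $N_\e(t)\ge e^{-\gamma_\e t}$.
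Consequently
\[
  \lim_{t\to\infty}\frac1t\log N_\e(t)=-\gamma_\e.
\]

\item Let $k\ge1$. There is $c>0$ such that, for all $\e^2\le\beta$ and $t\ge0$,
\begin{equation}\label{eq:threshold}
  N_\e(t)\ge c\,e^{-t}\Big(1+\int_0^te^{-(\beta/\e^2-1)s}\d s\Big).
\end{equation}
If $J\in W^{1,1}_w$, the reverse inequality also holds, with another constant
independent of $\e$ and $t$.
\end{enumerate}
\end{theorem}

In particular, for $k\ge1$ the bound $N_\e(t)=O(e^{-t})$ holds if and only if
$\e^2<\beta$.

\begin{remark}
Suppose that $J$ has a density, as in \cite{CT}. For $k<1$ the optimal bound
$Ce^{-kt}$ holds uniformly in $\e\in(0,1]$. For $k\ge1$, including exponential
weights, every $\gamma<1$ is a uniform rate on $(0,1]$, and $\gamma=1$ is a
uniform rate on $(0,\e_0]$ for each $\e_0<1$. At $\e=1$ at least a factor $t$ is
lost.

The finite difference Laplacian corresponds to the uniform measure on the $2d$
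points $\pm\sqrt{2d}\,e_i$. Here $\beta=1/d$, so the rate is
$\min\{1,k,1/(d\e^2)\}$.
\end{remark}

\begin{remark}
The hypothesis $\norm J_w<\infty$ says that convolution with $J$ is bounded on
$L^1_w$. It allows the endpoint exponential weight, which is excluded in
\cite{CT}. The lower bounds also apply to probability data. Indeed, splitting
$f$ into its positive and negative parts shows that the supremum of
$\norm{u(t)-F_\e}_w/\norm{u_0-F_\e}_w$ over probability densities is at least
$N_\e(t)/(1+\norm{F_\e}_w)$.
\end{remark}

Parts (i) and (ii) are a special case of a result on the L\'evy-Fokker-Planck
equation
\begin{equation}\label{LFP}\tag{LFP}
  \partial_tu=-\psi(D)u+\div(xu).
\end{equation}
With the convention $\hat u(\xi)=\int e^{-ix\cdot\xi}u(\mathrm dx)$, the
operator $\psi(D)$ is the Fourier multiplier with \emph{symbol}
\begin{equation}\label{eq:LK}
  \psi(\xi)=ib\cdot\xi+\xi\cdot Q\xi
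  +\int\big(1-e^{-iz\cdot\xi}-iz\cdot\xi\,\one_{|z|\le1}\big)\nu(\mathrm dz).
\end{equation}
Here $b\in\R^d$, $Q$ is a nonnegative symmetric matrix and $\nu$ is a
nonnegative measure on $\R^d\setminus\{0\}$. We measure the size and the
nondegeneracy of $\psi$ by
\begin{gather*}
  M(\psi):=|b|+\operatorname{tr}Q+\int_{|z|\le1}|z|^2\d\nu+\int_{|z|>1}w\d\nu,\\
  \Lambda_\delta(\psi,\omega):=\frac{2\,\omega\cdot Q\omega}{\delta^2}
  +\int\big(1-e^{-(z\cdot\omega)^2/\delta^2}\big)\nu(\mathrm dz),
  \qquad
  \Lambda_\delta(\psi):=\min_{|\omega|=1}\Lambda_\delta(\psi,\omega).
\end{gather*}
For a nonempty family $\F$ of symbols we put
\[
  \Lambda(\F):=\sup_{\delta>0}\ \inf_{\psi\in\F}\Lambda_\delta(\psi)\in[0,\infty],
\]
and we let $N_\F(t)$ be the supremum over $\psi\in\F$ of the quantity
\eqref{eq:N} for \eqref{LFP}.

\begin{theorem}[Best uniform rate]\label{thm:family}
Assume $\sup_{\psi\in\F}M(\psi)<\infty$. Then
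\[
  N_\F(t)\ge e^{-\min\{1,k,\Lambda(\F)\}t}\qquad\text{for all }t\ge0.
\]
Conversely, if $0<\gamma\le\min\{1,k\}$ and $\gamma<\Lambda(\F)$, there is $C$
such that $N_\F(t)\le Ce^{-\gamma t}$ for all $t\ge0$.
\end{theorem}

Thus a bounded family converges to equilibrium at a uniform exponential rate if
and only if $\Lambda(\F)>0$. The choice $\F=\{|\xi|^2\}$ shows that
$\min\{1,k\}$ is the rate of \eqref{FP}. Heavy-tailed kernels are treated in
Corollary \ref{cor:heavy}. Theorem \ref{thm:spectrum} gives the higher-order
asymptotics and the essential spectral radius, which for \eqref{NLFP} is
$e^{-\min\{k,\beta/\e^2\}t}$.

The same method gives the local limit.

\begin{theorem}[Nonlocal-to-local limit]\label{thm:local}
Let $J$ be as in Theorem \ref{thm:main}, and let $u_\e$ and $v$ solve
\eqref{NLFP} and \eqref{FP} with the same initial datum $u_0$.
\begin{enumerate}[(i)]
\item If $u_0\in L^1_w$, then $\sup_{t\ge0}\norm{u_\e(t)-v(t)}_w\to0$ as
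$\e\to0$. Also $\norm{F_\e-G}_w\to0$.
\item Let $q\in\{1,2\}$ and $\int|z|^{2+q}\d J<\infty$. If $q=2$, assume also
that the moments of $J$ of order three vanish. Then, for all $\e\in(0,1]$ and
$t_0>0$,
\begin{align}
  \sup_{t\ge t_0}\norm{u_\e(t)-v(t)}_w&\le C_{t_0}\,\e^q\norm{u_0}_w
  &&\text{if }u_0\in\M_w,\label{eq:local1}\\
  \sup_{t\ge0}\norm{u_\e(t)-v(t)}_w&\le C\e^q\norm{u_0}_{q,w}
  &&\text{if }u_0\in W^{q,1}_w,\label{eq:local2}
\end{align}
and $\norm{F_\e-G}_w\le C\e^q$. The constants do not depend on $\e$ or $u_0$.
\end{enumerate}
\end{theorem}

The order $\e^2$ is stated in \cite[Theorem 1.3]{CT} for $J\in L^p$ with $k+4+d$
moments, and for $\mathcal C^4$ data with decaying fourth derivatives. Here
$\max\{k,4\}$ moments and two integrable derivatives suffice. Neither the order
nor the number of derivatives can be improved (Remark \ref{rem:sharp}).

\paragraph{Strategy of the proof}
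The fundamental solution of \eqref{NLFP} is the law of a sum
$\sum_ie^{-s_i}z_i$ over Poisson jump times $s_i$ and jumps $z_i$. A random shift
of $s_i$ spreads the $i$-th term along the direction of $z_i$, even when $J$ is
atomic. This writes the fundamental solution as an average of measures that are
smooth at a random scale $\sigma$, where $\sigma^2$ is the least eigenvalue of
$\sum_ie^{-2s_i}z_i\otimes z_i$.

Two estimates then give the upper bound. The first controls the derivatives of
these measures independently of the number of jumps, which gives uniformity in
$\e$. The second shows that $\P(\sigma\le h)\le Ch^r$ for $h\ge e^{-t}$ and any
$r<\beta/\e^2$. This exponent is natural: there is a hyperplane which contains
all the jumps up to time $t$ with probability $e^{-\beta t/\e^2}$.

\paragraph{Previous literature and related results}
The first estimate uniform in $\e$ is in \cite{MT}. It covers small $\e$, weights
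of order $k>d/2$, and symmetric kernels in $W^{2,1}$ which are bounded below near
the origin and have many moments. The work closest to ours is \cite{CT}, from
which we take the setting and the use of the jump expansion (Wild sum). Tassi
\cite{T} extends its method to heavy-tailed kernels in $L^p$. None of these
papers identifies the rate. Theorem \ref{thm:main} confirms the two suggestions
of \cite{MT} recalled above, and shows that the first one requires $k\ge1$.

For a fixed equation, exponential ergodicity has been studied by probabilistic
methods. Kulik \cite{K09} allows singular L\'evy measures. Wang \cite{W} uses
couplings, under a regularity condition on $\nu$ or a growth condition on $\psi$.
Our upper bound in Theorem \ref{thm:main}(iii) isolates a single jump, as his
argument does. For the spectrum of the local operator in weighted spaces see
\cite{GW,GMM}, and for nonlocal operators in $L^p$ spaces of the invariant
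measure see \cite{Sar}. The equilibria of \eqref{LFP} are selfdecomposable laws.
Their absolute continuity is due to Sato \cite{S82}. In dimension one it is
classical that the total mass of $\nu$ governs their regularity \cite{SY}, and
the lower bound \eqref{eq:threshold} reflects the logarithmic singularity
described there.

Several tools below adapt known ideas. Obtaining regularity from jump times goes
back to Carlen and Pardoux \cite{CP}, and was developed for equations with drift
in \cite{K06}; see also \cite{BK}. The matrix above plays the role of a Malliavin
matrix, and estimating such a matrix by a net and a Laplace transform is
standard. Lemma \ref{lem:ibp} is a higher-order form of Stam's inequality
\cite{St}; similar integrations by parts are used for the central limit theorem
in \cite{BC}. Section \ref{sec:local} uses a continuous version of Lindeberg's
replacement method.

We do not treat non-quadratic confinement. When $\beta/\e^2\le\min\{1,k\}$ we
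determine $N_\e(t)$ only up to a factor $e^{o(t)}$, except in the case covered by
the last assertion of Theorem \ref{thm:main}(iii).

\paragraph{Structure of the paper}
Section \ref{sec:prelim} contains the solution formula and elementary estimates.
Theorems \ref{thm:main} and \ref{thm:family} are proved in Section
\ref{sec:asymptotic}, and Theorem \ref{thm:local} in Section \ref{sec:local}.
Section \ref{sec:equilibrium} treats the regularity of the equilibrium and the
spectrum. All constants may depend on $d$ and $w$.

\section{The initial value problem}\label{sec:prelim}

\subsection{Representation of the solution}

Let $M(\psi)<\infty$, and let $D_tu$ be the image of the measure $u$ under
$x\mapsto e^{-t}x$. The semigroup of \eqref{LFP} is
\begin{equation}\label{eq:mehler}
  S_tu=\mu_t*D_tu,\qquad
  \hat\mu_t(\xi)=\exp\Big(-\int_0^t\psi(e^{-s}\xi)\d s\Big),
\end{equation}
where $\mu_t$ is an infinitely divisible probability measure
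\cite[Section 17]{S99}. Equation \eqref{NLFP} has symbol
$\psi_\e(\xi)=\e^{-2}(1-\hat J(\e\xi))$, and then \eqref{eq:mehler} is the mild
solution of \cite[Section 2]{CT}. Equation \eqref{FP} has symbol
$\psi_0(\xi)=|\xi|^2$. Adding two symbols corresponds to convolving their
measures $\mu_t$.

If $Q=0$ and $\nu$ is finite, the exponential formula for Poisson processes shows
that $\mu_t$ is the law of
\begin{equation}\label{eq:poisson}
  (1-e^{-t})\Big(b-\int_{|z|\le1}z\d\nu\Big)+\sum_{(s,z)\in\Pi}e^{-s}z,
\end{equation}
where $\Pi$ is a Poisson process on $[0,t]\times\R^d$ with intensity
$\mathrm ds\,\nu(\mathrm dz)$.

From \eqref{eq:LK} we have
\begin{equation}\label{eq:psibound}
  |\psi(\xi)|\le CM(\psi)\big(|\xi|^{\min\{1,k\}}+|\xi|^2\big).
\end{equation}
By L\'evy's continuity theorem, $\mu_t$ converges weakly to a probability measure
$F=\mu_\infty$. The transform $\hat F$ does not vanish, and
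$\hat F(\xi)=\hat\mu_t(\xi)\hat F(e^{-t}\xi)$. Hence $S_tF=F$. Since $S_tu\to F$
weakly for every probability measure $u$, there is no other probability
equilibrium.

\subsection{Weighted estimates}

The weight is radially increasing and satisfies $w(x+y)\le w(x)w(y)$. Therefore
\[
  \norm{f*g}_w\le\norm f_w\norm g_w,\qquad \norm{D_tu}_w\le\norm u_w.
\]
We denote Taylor remainders by
\[
  R^n_hf:=f(\cdot-h)-\sum_{|\alpha|<n}\frac{(-h)^\alpha}{\alpha!}\partial^\alpha f.
\]

\begin{lemma}\label{lem:taylor}
Let $0<r<\infty$ and $n=\lceil r\rceil$. Suppose that $f\in W^{n,1}_w$ satisfies
$\norm{\partial^\alpha f}_w\le A\sigma^{-|\alpha|}$ for $|\alpha|\le n$, where
$\sigma\in(0,1]$. Then, for $\rho\in(0,1]$ and $x\in\R^d$,
\[
  \norm{R^n_{\rho x}f}_w\le C_rA\Big(\frac\rho\sigma\Big)^r\big(w(x)+|x|^r\big).
\]
\end{lemma}

\begin{proof}
Put $h=\rho x$. If $|h|\le\sigma$, the integral form of the remainder gives
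$\norm{R^n_hf}_w\le CA(|h|/\sigma)^n$. If $|h|>\sigma$, the triangle inequality
gives $\norm{R^n_hf}_w\le CA(w(h)+(|h|/\sigma)^{n-1})$. As $n-1<r\le n$, in both
cases
\[
  \norm{R^n_hf}_w\le CA\sigma^{-r}\big(|h|^r+w(h)\one_{|h|>1}\big).
\]
It remains to bound $w(h)$ for $|h|>1$. For a polynomial weight,
$w(h)\le2^k|h|^k$. This is at most $2^k\rho^r|x|^r$ if $k\le r$, and at most
$2^k\rho^rw(x)$ if $k\ge r$. For an exponential weight, $|x|>1/\rho$ gives
$w(h)/w(x)\le e^{-a(1/\rho-1)}\le C\rho^r$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $M(\psi)\le M$ and $t\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $\nu$ is supported in $\{|z|\le R\}$, then
$\int w^m\d\mu_t\le C(m,R,M)$ for all $m\ge1$.
\item In general, $\norm{\mu_t}_w\le C(M)$. Hence
$\norm{S_tu}_w\le C(M)\norm u_w$ for finite $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By lower semicontinuity we may take $t<\infty$.

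(i) The L\'evy measure of $\mu_t$ has bounded support, so \eqref{eq:mehler}
extends to complex $\xi$ \cite[Theorem 25.17]{S99}. For $\zeta$ in a bounded
subset of $\R^d$, \eqref{eq:LK} gives $|\psi(i\zeta)|\le C|\zeta|$. Thus
\[
  \int e^{\zeta\cdot x}\d\mu_t=\exp\Big(-\int_0^t\psi(ie^{-s}\zeta)\d s\Big)\le C.
\]
We conclude because $w^m\le\sum_j(e^{cx_j}+e^{-cx_j})$ for a suitable $c$.

(ii) Write $\mu_t=\mu_t'*\mu_t''$, where $\mu_t'$ corresponds to
$(b,Q,\nu\one_{|z|\le1})$ and is bounded by (i). The measure $\mu''_t$ is compound
Poisson with jump measure $\int_0^tD_s(\nu\one_{|z|>1})\d s$. Expanding it in
convolution powers gives
\[
  \log\norm{\mu_t''}_w\le\int_{|z|>1}\int_0^t\big(w(e^{-s}z)-1\big)\d s\,\nu(\mathrm dz).
\]
Viewing $w$ as a function of the radius, we have $(w(\rho)-1)/\rho\le Cw'(\rho)$
for both types of weight. The inner integral is therefore at most
$\int_0^{|z|}(w(\rho)-1)\rho^{-1}\d\rho\le Cw(z)$.
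\end{proof}

\subsection{The symbols of the nonlocal equation}\label{sec:symbols}

For a single symbol, write $\Lambda(\psi)=\Lambda(\{\psi\})$. Then
\begin{equation}\label{eq:Lambda}
  \Lambda(\psi)=\min\big\{\nu(\{z\cdot\omega\ne0\}):\ |\omega|=1,\ Q\omega=0\big\},
  \qquad\min\emptyset:=\infty.
\end{equation}
Indeed, $\Lambda_\delta(\psi,\omega)$ is continuous in $\omega$. As
$\delta\downarrow0$ it increases to $\nu(\{z\cdot\omega\ne0\})$ if $Q\omega=0$,
and to $\infty$ otherwise. Each of these limits is at least $\Lambda(\psi)$. The
sets $\{\omega:\Lambda_\delta(\psi,\omega)\le\Lambda(\psi)\}$ are compact,
nonempty and nested, and equality holds at any point of their intersection.

\begin{lemma}\label{lem:symbols}
Let $J$ be as in Theorem \ref{thm:main}. Then $\sup_{0<\e\le1}M(\psi_\e)<\infty$,
and
\[
  \Lambda(\{\psi_\e:0<\e\le\e_0\})=\Lambda(\psi_{\e_0})=\beta/\e_0^2.
\]
\end{lemma}

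\begin{proof}
Here $Q=0$, $\nu=\e^{-2}J_\e$ away from the origin, and
$b=-\int_{|z|>1}z\d\nu$. Thus $|b|\le\int|z|^2\d\nu=2d$. The end of the proof of
Lemma \ref{lem:taylor}, with $r=2$, gives
$w(\e z)\one_{|\e z|>1}\le C\e^2(w(z)+|z|^2)$. This bounds the last term of
$M(\psi_\e)$. Finally, for $c\ge0$ the function $\e^{-2}(1-e^{-c\e^2})$ is
nonincreasing in $\e$, and hence so is $\Lambda_\delta(\psi_\e)$. Now use
\eqref{eq:Lambda}.
\end{proof}

\section{Asymptotic behavior}\label{sec:asymptotic}

\subsection{A derivative bound independent of the number of jumps}

Fix $\ell>0$. Let $\f$ be the probability density proportional to
$\exp\big(-1/((u-e^{-\ell})(1-u))\big)$ on $(e^{-\ell},1)$, and zero elsewhere.
It is smooth. Each $\f^{(m)}/\f$ is a rational function on this interval, so
$\int(\f^{(m)})^2/\f<\infty$.

\begin{lemma}\label{lem:ibp}
Let $x_0,y_1,\dots,y_N\in\R^d$, and suppose that
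$\Gamma:=\sum_iy_i\otimes y_i\ge\sigma^2I$ with $\sigma>0$. Let $\pi$ be the law
of $x_0+\sum_iU_iy_i$, where the $U_i$ are independent with density $\f$. Then
$\pi\in\mathcal C_c^\infty(\R^d)$ and
\[
  \norm{\partial^\alpha\pi}_w\le C\sigma^{-|\alpha|}\Big(\int w^2\d\pi\Big)^{1/2},
\]
where $C$ depends only on $|\alpha|$ and $\ell$.
\end{lemma}

\begin{proof}
The measure $\pi$ is the image of $\Phi=\f^{\otimes N}$ under the surjective
affine map $u\mapsto x_0+\sum_iu_iy_i$, so it has a smooth density with compact
support. Write $\partial^\alpha=\partial_{j_1}\cdots\partial_{j_n}$, and define
$a^l\in\R^N$ by $a^l_i=y_i\cdot\Gamma^{-1}e_{j_l}$. Then
\[
  \sum_ia^l_iy_i=e_{j_l},\qquad
  |a^l|^2=e_{j_l}\cdot\Gamma^{-1}e_{j_l}\le\sigma^{-2}.
\]
By integration by parts, $\partial^\alpha\pi$ is the image of
$H:=(a^1\cdot\nabla)\cdots(a^n\cdot\nabla)\Phi$. By the Cauchy-Schwarz inequality
it suffices to show that $\int H^2/\Phi\le C\sigma^{-2n}$.

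Set $a^{n+l}=a^l$. Expanding the square,
\[
  \int\frac{H^2}\Phi=\sum_{i_1,\dots,i_{2n}}\ \prod_{l=1}^{2n}a^l_{i_l}\
  \prod_{i=1}^N\int\frac{\f^{(m_i)}\f^{(m_i')}}\f,
\]
where $m_i$ and $m_i'$ count the occurrences of $i$ among the first $n$ and the
last $n$ indices. At most $2n$ factors of the last product differ from $1$, so
the product is bounded in terms of $n$ and $\ell$. It vanishes if $m_i+m_i'=1$
for some $i$, because $\int\f'=0$.

Group the remaining terms by the partition of $\{1,\dots,2n\}$ into blocks of
equal indices. Every block $B$ has at least two elements, and so
\[
  \sum_{i=1}^N\prod_{l\in B}|a^l_i|\le\prod_{l\in B}|a^l|\le\sigma^{-|B|}.
\]
Each partition thus contributes at most $C\sigma^{-2n}$, and the number of
partitions depends only on $n$.
\end{proof}

\subsection{The least eigenvalue of the jump matrix}

We write $\Lambda_\delta(\nu)$ for $\Lambda_\delta(\psi)$ when $Q=0$.

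\begin{lemma}\label{lem:eigen}
Let $\nu$ be a finite measure with a finite second moment, let $\tau\ge0$, and
let $(z_i)$ be a Poisson process with intensity $\tau\nu$. For $\delta>0$ and
$\eta\in(0,1]$,
\begin{equation}\label{eq:eigen}
  \P\Big(\lambda_{\min}\Big(\sum_iz_i\otimes z_i\Big)\le\delta^2\Big)
  \le e\Big(\frac3\eta\Big)^d
  \exp\Big(-\tau\Big[\Lambda_\delta(\nu)-\frac{2\eta}{\delta^2}\int|z|^2\d\nu\Big]\Big).
\end{equation}
\end{lemma}

\begin{proof}
Take an $\eta$-net of the unit sphere with at most $(3/\eta)^d$ points. For unit
vectors with $|\omega'-\omega|\le\eta$ we have
\[
  (z\cdot\omega')^2\ge g_\omega(z):=\big((z\cdot\omega)^2-2\eta|z|^2\big)_+.
\]
On the event in \eqref{eq:eigen}, some $\omega$ in the net therefore satisfies
$X_\omega:=\sum_ig_\omega(z_i)\le\delta^2$. By Markov's inequality,
\[
  \P(X_\omega\le\delta^2)\le e\,\E e^{-X_\omega/\delta^2}
  =e\exp\Big(-\tau\int\big(1-e^{-g_\omega/\delta^2}\big)\d\nu\Big).
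\]
The function $1-e^{-x}$ is $1$-Lipschitz on $[0,\infty)$, so the last integral is
at least the square bracket in \eqref{eq:eigen}.
\end{proof}

The net does not depend on $\tau$, so its size does not affect the exponential
rate.

\subsection{Decomposition of the fundamental solution}

\begin{proposition}\label{prop:mixture}
Let $Q=0$, let $\nu$ be finite and let $M(\psi)\le M$. Fix $R\ge1$, $\ell>0$ and
an integer $n$, and put $\nu_R=\nu\one_{|z|\le R}$. For each $t\ge\ell$ there are
a random probability measure $p$ and random variables $W\ge0$, $\sigma\in[0,1]$
with the following properties.
\begin{enumerate}[(i)]
\item $\mu_t=\E p$ and $\norm p_w\le W$. When $\sigma>0$, we have
$p\in W^{n,1}_w$ and $\norm{\partial^\alpha p}_w\le W\sigma^{-|\alpha|}$ for
$|\alpha|\le n$.
\item $\E W^m\le C(m,n,\ell,R,M)$ for all $m\ge1$.
\item If $0\le\tau\le t-\ell$ and $\delta e^{-\tau}<1$, then
$\P(\sigma\le\delta e^{-\tau})$ is bounded by the right-hand side of
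\eqref{eq:eigen}, with $\nu_R$ in place of $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu_t=\mu'_t*\mu''_t$, where the factors correspond to $(b,0,\nu_R)$ and
$(0,0,\nu-\nu_R)$. Let $(s_i,z_i)$ be a Poisson process on
$[0,t-\ell]\times\R^d$ with intensity $\mathrm ds\,\nu_R(\mathrm dz)$. Give its
points independent marks $U_i$ with density $\f$.

The displaced points $(s_i-\log U_i,z_i)$ form a Poisson process with intensity
$\chi(s)\d s\,\nu_R(\mathrm dz)$. Here $\chi$ is the convolution of
$\one_{[0,t-\ell]}$ with a probability density on $[0,\ell]$, so
$0\le\chi\le\one_{[0,t]}$. Add an independent Poisson process with intensity
$(\one_{[0,t]}-\chi)\d s\,\nu_R(\mathrm dz)$. By \eqref{eq:poisson}, $\mu_t'$ is
then the law of
\[
  Y=Z+\sum_iU_ie^{-s_i}z_i,
\]
where $Z$ is independent of the marked process $(s_i,z_i,U_i)$.

Let $\pi$ be the conditional law of $Y$ given $Z$ and all the $(s_i,z_i)$. Define
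\begin{gather*}
  p=\pi*\mu_t'',\qquad W=C_*\norm{\mu_t''}_w\Big(\int w^2\d\pi\Big)^{1/2},\\
  \sigma^2=\min\Big\{1,\ \lambda_{\min}\Big(\sum_ie^{-2s_i}z_i\otimes z_i\Big)\Big\}.
\end{gather*}
For $C_*=C_*(n,\ell)\ge1$ large enough, (i) follows from Lemma \ref{lem:ibp}.
For $m\ge2$, Jensen's inequality and Lemma \ref{lem:moments} give
$\E W^m\le C\int w^m\d\mu'_t\le C$, which implies (ii). Finally,
\[
  \sum_ie^{-2s_i}z_i\otimes z_i\ge e^{-2\tau}\sum_{s_i\le\tau}z_i\otimes z_i,
\]
so (iii) follows from Lemma \ref{lem:eigen}.
\end{proof}

The next proposition is the central estimate. For $r\le1$ its condition on $u$ is
just that the mass is zero.

\begin{proposition}[Upper bound]\label{prop:decay}
Let $M(\psi)\le M$ and $0<r<r_1\le\Lambda_\delta(\psi)$, with $r\le k$. There is
$C=C(r,r_1,\delta,M)$ such that
\[
  \norm{S_tu}_w\le Ce^{-rt}\norm u_w\qquad\text{for all }t\ge0,
\]
whenever $u\in\M_w$ and $\int x^\alpha\d u=0$ for all $|\alpha|<r$.
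\end{proposition}

\begin{proof}
By Lemma \ref{lem:moments} we may assume $t\ge1$. Since $\Lambda_\delta$ is
nonincreasing in $\delta$, we may also assume $\delta\le1/e$. In the first two
steps, $Q=0$ and $\nu$ is finite.

\emph{Step 1: negative moments of $\sigma$.} Let $\kappa=(r_1-r)/4$. Choose
$R\ge1$ with $M/w(R)\le\kappa$, and then $\eta\in(0,1]$ with
$2\eta R^2M/\delta^2\le\kappa$. Then $\Lambda_\delta(\nu_R)\ge r_1-\kappa$ and
$\int|z|^2\d\nu_R\le R^2M$. Proposition \ref{prop:mixture}, with $\ell=1$ and
$n=\lceil r\rceil$, gives
\[
  \P(\sigma\le\delta e^{-\tau})\le Ce^{-(r+2\kappa)\tau},\qquad0\le\tau\le t-1.
\]
Hence $\P(\sigma\le h)\le Ch^{r+2\kappa}$ for $e^{-t}\le h\le\delta$, and, after
increasing $C$, for all $h\ge e^{-t}$. So $\bar\sigma:=\max\{\sigma,e^{-t}\}$
satisfies $\E\bar\sigma^{-r-\kappa}\le C$. All moments of $W$ are bounded, and
H\"older's inequality yields
\begin{equation}\label{eq:negative}
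  \E\big[W\bar\sigma^{-r}\big]\le C.
\end{equation}
This step does not use $r\le k$.

\emph{Step 2: cancellation.} If $\sigma>e^{-t}$, the vanishing moments give
\[
  p*D_tu=\int R^n_{e^{-t}x}p\ u(\mathrm dx).
\]
Since $r\le k$, we have $|x|^r\le Cw(x)$. Lemma \ref{lem:taylor} then shows that
\[
  \norm{p*D_tu}_w\le CW\bar\sigma^{-r}e^{-rt}\norm u_w.
\]
If $\sigma\le e^{-t}$, the same bound follows from $\norm p_w\le W$. We take
expectations and use \eqref{eq:negative}.

\emph{Step 3: general symbols.} Write $Q=\sum_jq_jv_j\otimes v_j$ with
orthonormal $v_j$. For $m\ge1$, let $\psi^{(m)}$ correspond to $(b,0,\nu^{(m)})$,
where
\[
  \nu^{(m)}=\nu\one_{|z|>1/m}+m^2\sum_jq_j\big(\delta_{v_j/m}+\delta_{-v_j/m}\big).
\]
This measure is finite, and $M(\psi^{(m)})\le2M$. Moreover $\psi^{(m)}\to\psi$
pointwise, and $\Lambda_\delta(\psi^{(m)},\omega)\to\Lambda_\delta(\psi,\omega)$
uniformly in $\omega$. For large $m$, Steps 1 and 2 apply with $(r+r_1)/2$ in
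place of $r_1$. By \eqref{eq:psibound} and dominated convergence,
$\mu_t^{(m)}\to\mu_t$ weakly for each $t\in[0,\infty]$. The norm $\norm\cdot_w$ is
lower semicontinuous under weak convergence, so the estimate passes to the limit.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:family}]
If $\gamma<\Lambda(\F)$, there are $\delta>0$ and $r_1>\gamma$ with
$\Lambda_\delta(\psi)\ge r_1$ for all $\psi\in\F$. The upper bound is then
Proposition \ref{prop:decay} with $r=\gamma$.

For the lower bound, the semigroup property gives $N_\F(t)\ge N_\F(nt)^{1/n}$ for
all integers $n\ge1$. It therefore suffices to prove $N_\F(t)\ge ce^{-\gamma t}$,
with $c>0$ independent of $t$, for each finite $\gamma\in\{1,\Lambda(\F),k\}$.
Testing with $f=\omega\cdot\nabla G$, and bounding $\norm{S_tf}_w$ below by a
value of the Fourier transform, we get
\begin{equation}\label{eq:test}
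  N_\F(t)\ge c\,\rho\,e^{-\rho^2/2}\,|\hat\mu_t(e^t\rho\,\omega)|
  \qquad(\psi\in\F,\ |\omega|=1,\ \rho>0).
\end{equation}

\emph{The case $\gamma=1$.} Take $\rho=e^{-t}$. By \eqref{eq:psibound},
$|\hat\mu_t(\omega)|$ is bounded below independently of $t$.

\emph{The case $\gamma=\Lambda(\F)$.} Take $\rho=1$. We have
\begin{equation}\label{eq:modulus}
  -\log|\hat\mu_t(e^t\omega)|=\frac{e^{2t}-1}2\,\omega\cdot Q\omega
  +\int I_t(z\cdot\omega)\,\nu(\mathrm dz),
\end{equation}
where $I_t(y):=\int_0^t(1-\cos(e^sy))\d s$. The integral of $x^{-1}\cos x$ over
any compact subinterval of $(0,\infty)$ is at least $-2$. Hence, for $\delta$
small enough depending only on $t$,
\[
  I_t(y)\le\min\{t+2,\ e^{2t}y^2\}\le(t+3)\big(1-e^{-y^2/\delta^2}\big)
  \qquad\text{for all }y.
\]
(The right-hand side is increasing and concave in $y^2$, so the second inequality
need only be checked at $y^2=(t+2)e^{-2t}$.) If also $\delta\le e^{-t}$, then
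\eqref{eq:modulus} is at most $(t+3)\Lambda_\delta(\psi,\omega)$. Optimizing
\eqref{eq:test} over $\psi$ and $\omega$ gives
$N_\F(t)\ge ce^{-(t+3)\Lambda(\F)}$.

\emph{The case $\gamma=k$.} Fix $\psi\in\F$ and a unit vector $\omega$, and let
$f_m=G(\cdot-m\omega)/w(m\omega)$. By dominated convergence, for each $t\ge0$,
\begin{equation}\label{eq:far}
  \norm{S_tf_m}_w=\int\frac{w(y+e^{-t}m\omega)}{w(m\omega)}\,S_tG(y)\d y
  \longrightarrow e^{-kt}\qquad\text{as }m\to\infty.
\end{equation}
The functions $f_m-G/w(m\omega)$ have zero mass, and give $N_\F(t)\ge e^{-kt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Section \ref{sec:prelim} gives existence and uniqueness of $F_\e$, and a uniform
bound on $\norm{F_\e}_w$. Part (i) follows from Lemma \ref{lem:symbols} and
Proposition \ref{prop:decay}. In particular $S_tG\to F_\e$ in norm, so
$F_\e\in L^1_w$. Part (ii) follows from Theorem \ref{thm:family} with
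$\F=\{\psi_\e\}$. It remains to prove (iii). Put $\Lambda=\beta/\e^2\ge1$.

\emph{Lower bound.} Choose $\omega$ with $J(\{z\cdot\omega\ne0\})=\beta$. Let
$\bar J$ be the law of $y=z\cdot\omega$ under $J$, conditioned on $y\ne0$. It is
centred, so $m:=\int\operatorname{sgn}y\d\bar J$ lies in $(-1,1)$. Fix
$\Lambda_*>1$ with $\Lambda_*|m|<1$.

If $\Lambda\ge\Lambda_*$, the integral in \eqref{eq:threshold} is at most
$1/(\Lambda_*-1)$, and (ii) suffices. So let $1\le\Lambda\le\Lambda_*$, which
keeps $\e$ bounded away from zero. For $\rho\ge1$,
\[
  \hat F_\e(\rho\omega)=\exp\Big(-\Lambda\int\int_0^{\e\rho y}
  \frac{1-e^{-ix}}x\d x\,\bar J(\mathrm dy)\Big).
\]
The real part of the inner integral is at most $\log\rho+\log(1+|y|)+3$. Its
imaginary part is bounded and tends to $\frac\pi2\operatorname{sgn}y$ as
$\rho\to\infty$. Thus $|\hat F_\e(\rho\omega)|\ge c\rho^{-\Lambda}$, and the
argument of $\hat F_\e(\rho\omega)$ tends to $-\frac\pi2\Lambda m$, uniformly for
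these $\e$. By the choice of $\Lambda_*$, there are $c$ and $\rho_0$ independent
of $\e$ such that
\[
  \Re\hat F_\e(\rho\omega)\ge c\rho^{-\Lambda}\qquad\text{for }\rho\ge\rho_0.
\]

Now take $f=(\omega\cdot\nabla G)*F_\e$. It has zero mass and bounded norm, and
\[
  S_tf=e^{-t}\,\omega\cdot\nabla\big((D_tG)*F_\e\big).
\]
Let $g_t\in W^{1,1}(\R)$ be the image of $(D_tG)*F_\e$ under
$x\mapsto x\cdot\omega$. Then
\begin{align*}
  e^t\norm{S_tf}_w\ge\norm{g_t'}_{L^1}\ge g_t(0)
  &=\frac1\pi\int_0^\infty e^{-e^{-2t}\rho^2/2}\,\Re\hat F_\e(\rho\omega)\d\rho\\
  &\ge c\int_1^{e^t}\rho^{-\Lambda}\d\rho-C
  =c\int_0^te^{-(\Lambda-1)s}\d s-C.
\end{align*}
Together with $e^tN_\e(t)\ge1$, this proves \eqref{eq:threshold}.

\emph{Upper bound.} Let $J\in W^{1,1}_w$, so that $\Lambda=\e^{-2}$. By (i) we may
assume $\e\ge1/2$. Conditioning on the first point of $\Pi$ in \eqref{eq:poisson}
gives
\[
  \mu_t=e^{-\Lambda t}\delta_0+h_t,\qquad
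  h_t=\int_0^t\Lambda e^{-\Lambda s}D_s(J_\e*\mu_{t-s})\d s.
\]
Since $\nabla D_s=e^sD_s\nabla$, Lemma \ref{lem:moments} gives
$\norm{h_t}_{1,w}\le C\int_0^te^{-(\Lambda-1)s}\d s$. For $f$ of zero mass, Lemma
\ref{lem:taylor} with $r=\sigma=1$ gives
$\norm{h_t*D_tf}_w\le Ce^{-t}\norm{h_t}_{1,w}\norm f_w$. The atom contributes at
most $e^{-t}\norm f_w$.
\end{proof}

\begin{corollary}[Heavy-tailed kernels]\label{cor:heavy}
Let $0<k<\lambda_0\le2$, $A\ge1$ and $\e_0\in(0,1]$. Let $\F_{\e_0}$ consist of all
symbols $\e^{-\lambda}(1-\hat K(\e\xi))$, where $0<\e\le\e_0$,
$\lambda\in[\lambda_0,2]$, and $K$ is a probability measure with
\[
  A^{-1}|\xi|^\lambda\le\Re(1-\hat K(\xi))\le|1-\hat K(\xi)|\le A|\xi|^\lambda
  \qquad\text{for }|\xi|\le1/A.
\]
Then $N_{\F_1}(t)\le Ce^{-\gamma t}$ for some $\gamma>0$. For $\e_0$ small enough,
$N_{\F_{\e_0}}(t)\le Ce^{-\min\{1,k\}t}$, and this rate is optimal.
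\end{corollary}

\begin{proof}
These symbols satisfy $|\psi(\xi)|\le A|\xi|^{\lambda_0}$ for $|\xi|\le1/A$.
Integrating $|\xi|^{-d-k}\Re\psi(\xi)$ over this ball bounds
$\int\min\{|z|^2,|z|^k\}\d\nu$, and then \eqref{eq:LK} bounds $b$. So $M(\psi)$ is
bounded. For $\e\le\delta\le1$,
\[
  \Lambda_\delta(\psi,\omega)=\frac1{\sqrt{4\pi}}\int_\R\Re\psi(y\omega/\delta)\,
  e^{-y^2/4}\d y\ge c\,\delta^{-\lambda_0},
\]
where we kept only $|y|\le1/A$. Thus $\Lambda(\F_{\e_0})\ge c\e_0^{-\lambda_0}$,
and Theorem \ref{thm:family} applies.
\end{proof}

The condition on $\hat K$ follows from the low-frequency expansion assumed in
\cite{T}, with $\lambda=2s$. In the range $k<\lambda_0$, the $L^p$ and pointwise
tail hypotheses of \cite{T} are therefore not needed.

\section{Convergence to the local equation}\label{sec:local}

In this section $J$ is as in Theorem \ref{thm:main}, and constants may depend on
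it. For $\theta\in[0,1]$, let $\mu^\theta_t$ correspond to the symbol
$\theta\psi_\e+(1-\theta)\psi_0$. By Lemmas \ref{lem:moments} and
\ref{lem:symbols}, $\norm{\mu_t^\theta}_w\le C$. Also
\begin{equation}\label{eq:difference}
  u_\e(t)-v(t)=(\mu_t^1-\mu_t^0)*D_tu_0.
\end{equation}
Differentiating $\hat\mu^\theta_t$ in $\theta$ multiplies it by the symbol of the
operator
\[
  E_tf:=\int_0^t\Big[\frac1{\e^2}(J_{\e e^{-s}}*f-f)-e^{-2s}\Delta f\Big]\d s.
\]
Hence, if all derivatives of $f$ are in $L^1_w$, Taylor's formula in $\theta$
gives
\begin{align}
  (\mu_t^1-\mu_t^0)*f&=\int_0^1E_t(\mu_t^\theta*f)\d\theta\label{eq:first}\\
  &=E_t(\mu_t^0*f)+\int_0^1(1-\theta)E_t^2(\mu_t^\theta*f)\d\theta.\label{eq:second}
\end{align}

Let $G_h$ be the centred Gaussian density with covariance $h^2I$. By scaling,
$\norm{\partial^\alpha G_h}_w\le Ch^{-|\alpha|}$ for $h\le2$. Integrating Lemma
\ref{lem:taylor} against $G$ gives
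\begin{equation}\label{eq:mollify}
  \norm{G_\e*f-f}_w\le C\e^q\norm f_{q,w},\qquad q=1,2.
\end{equation}
Finally, set $\tau_t=1-e^{-2t}$ and
\[
  \mathfrak e(\e):=\int\min\big\{\e(w(z)+|z|^3),\ w(z)+|z|^2\big\}\,J(\mathrm dz).
\]
This function is nondecreasing, is at least $\e$ on $(0,1]$, and tends to $0$ as
$\e\to0$.

\begin{lemma}[Consistency]\label{lem:consistency}
For each integer $m\ge0$ we have
$\norm{E_tf}_{m,w}\le C\tau_t\,\mathfrak e(\e)\norm f_{m+3,w}$. Under the
hypotheses of Theorem \ref{thm:local}(ii),
\[
  \norm{E_tf}_{m,w}\le C\tau_t\,\e^q\norm f_{m+2+q,w}.
\]
\end{lemma}

\begin{proof}
Since $E_t$ commutes with derivatives, we take $m=0$. By \eqref{eq:J},
\[
  J_\rho*f-f-\rho^2\Delta f=\int R^n_{\rho z}f\,J(\mathrm dz)
\]
for $n=3$, and also for $n=4$ if the third moments vanish. Under the hypotheses
of (ii), Lemma \ref{lem:taylor} with $r=2+q$ bounds the norm of this expression by
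$C\rho^{2+q}\norm f_{2+q,w}$. In general, we bound $R^3_{\rho z}f$ in two ways: by
the lemma with $r=3$, and by the lemma with $r=2$ after separating the quadratic
terms. This gives the bound $C\rho^2\mathfrak e(\rho)\norm f_{3,w}$. Now put
$\rho=\e e^{-s}$, divide by $\e^2$ and integrate in $s$.
\end{proof}

\begin{lemma}[Approximate smoothing]\label{lem:smoothing}
For $t\ge t_0>0$, $\theta\in[0,1]$ and $\e\in(0,1]$,
\[
  \norm{G_\e*\mu_t^\theta}_{4,w}\le C_{t_0},\qquad
  \norm{G_\e*\mu_t^\theta-\mu_t^\theta}_w\le C_{t_0}\e^2.
\]
\end{lemma}

\begin{proof}
The measure $\mu_t^\theta$ has a convolution factor corresponding to $\psi_0/2$ or
to $\psi_\e/2$, and the other factor is bounded in $\M_w$. It suffices to prove
the estimates for these two symbols. The first gives a Gaussian with variance
between $\tau_{t_0}/2$ and $1/2$, for which they follow from \eqref{eq:mollify}.

For the second, $\nu=\frac12\e^{-2}J_\e$ and $\int|z|^2\d\nu=d$. Choose $R\ge1$
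such that
\[
  c_0:=\min_{|\omega|=1}\int_{|z|\le R}\big(1-e^{-(z\cdot\omega)^2}\big)J(\mathrm dz)>0.
\]
The monotonicity used in Lemma \ref{lem:symbols} gives
$\Lambda_\delta(\nu_R)\ge c_0/(2\delta^2)$ for $\delta\ge\e$. Apply Proposition
\ref{prop:mixture} with $n=4$, $\ell=\tau=t_0/2$, $\eta=c_0/(8d)$ and
$\delta=he^\tau$. We obtain
\[
  \P(\sigma\le h)\le Ce^{-c/h^2}\qquad\text{for }\e\le h<1.
\]
So all negative moments of $\tilde\sigma:=\max\{\sigma,\e\}$ are bounded
independently of $\e$ and $t$. Moreover,
\[
  \norm{G_\e*p}_{4,w}\le CW\tilde\sigma^{-4},\qquad
  \norm{G_\e*p-p}_w\le CW\e^2\tilde\sigma^{-2}.
\]
For $\sigma>\e$ these follow from the derivative bounds on $p$ and
\eqref{eq:mollify}. For $\sigma\le\e$ they follow from $\norm p_w\le W$ and the
bounds on $G_\e$. Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Times $t\ge t_0$.} By Lemma \ref{lem:smoothing} and \eqref{eq:first} with
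$f=G_\e$,
\[
  \norm{\mu_t^1-\mu_t^0}_w\le C_{t_0}\e^2+\sup_\theta\norm{E_t(\mu_t^\theta*G_\e)}_w.
\]
By the two lemmas, this is at most $C_{t_0}\mathfrak e(\e)$ in general, and at
most $C_{t_0}\e^q$ in case (ii). With \eqref{eq:difference}, this proves
\eqref{eq:local1}, and (i) for $t\ge1$. Letting $t\to\infty$ gives the assertions
on $F_\e-G$.

\emph{Part (i) for $t\le1$.} For $u_0\in\mathcal C_c^\infty$, formula
\eqref{eq:first} with $f=D_tu_0$ bounds the error by
$C\mathfrak e(\e)\norm{u_0}_{3,w}$. The semigroups are uniformly bounded, so the
conclusion extends to $L^1_w$ by density.

\emph{Estimate \eqref{eq:local2} for $t\le1$.} Normalize $\norm{u_0}_{q,w}=1$, so
that $\norm{D_tu_0}_{q,w}\le C$. By \eqref{eq:mollify}, replacing $D_tu_0$ by
$f=G_\e*D_tu_0$ in \eqref{eq:difference} costs at most $C\e^q$. The measure
$\mu_t^\theta$ has a Gaussian factor with variance $(1-\theta)\tau_t$. Hence
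\[
  \norm{\mu_t^\theta*f}_{m,w}\le C\big((1-\theta)\tau_t+\e^2\big)^{-(m-q)/2}
  \qquad\text{for }m\ge q.
\]
We use this and Lemma \ref{lem:consistency} in \eqref{eq:second}. With $m=2+q$,
the first term has norm at most $C\e^q\tau_t/(\tau_t+\e^2)\le C\e^q$. With
$m=4+2q$, the second has norm at most
\[
  C\e^{2q}\int_0^1\frac{\tau_t^2(1-\theta)\d\theta}{((1-\theta)\tau_t+\e^2)^{2+q/2}}
  \le C\e^{2q}\int_0^\infty\frac{y\d y}{(y+\e^2)^{2+q/2}}\le C\e^q.
\]
For $t\ge1$, \eqref{eq:local2} follows from \eqref{eq:local1}.
\end{proof}

\begin{remark}\label{rem:sharp}
When $q=2$,
\[
  \log\hat F_\e(\xi)=-\frac{|\xi|^2}2+\frac{\e^2}{96}\int(z\cdot\xi)^4J(\mathrm dz)+o(\e^2),
\]
so no kernel gives an error $o(\e^2)$. For the number of derivatives, take
$u_0=e^{ix\cdot\xi/\e}G$ with $|\xi|>2$, and $t=\e^2$. The Fourier transform of
$u_\e(t)-v(t)$ at $e^t\xi/\e$ tends to $e^{\hat J(\xi)-1}-e^{-|\xi|^2}\ne0$, while
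$\norm{u_0}_{m,w}\le C\e^{-m}$. Taking real or imaginary parts, we see that
\eqref{eq:local2} fails with $\norm{u_0}_{m,w}$ on the right for any $m<q$.
\end{remark}

\section{Analysis of the equilibrium: regularity and spectrum}
\label{sec:equilibrium}

We return to \eqref{LFP}, with equilibrium $F$. By Lemma \ref{lem:symbols}, the
estimates below hold for \eqref{NLFP}, uniformly in $\e\le\e_0$, whenever
$r_1<\beta/\e_0^2$.

\subsection{Regularity}

\begin{proposition}\label{prop:regularity}
If $M(\psi)\le M$ and $|\alpha|<r_1\le\Lambda_\delta(\psi)$, then
$\partial^\alpha F\in L^1_w$ and
$\norm{\partial^\alpha F}_w\le C(\alpha,r_1,\delta,M)$.
\end{proposition}

\begin{proof}
Choose $r$ with $|\alpha|<r<\min\{r_1,|\alpha|+1\}$. Suppose first that $Q=0$ and
$\nu$ is finite. In the notation of Step 1 of Proposition \ref{prop:decay}, let
$g_t=\E[p\,\one_{\sigma>e^{-t}}]$. Since $\P(\sigma\le e^{-t})\to0$, we have
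$g_t\to F$ weakly. By \eqref{eq:negative}, and Lemma \ref{lem:taylor} applied to
$\partial^\alpha p$ with exponent $r-|\alpha|$,
\[
  \norm{\partial^\alpha g_t}_w\le C,\qquad
  \norm{\partial^\alpha g_t(\cdot-h)-\partial^\alpha g_t}_w\le C|h|^{r-|\alpha|}
  \quad\text{for }|h|\le1.
\]
These bounds are stable under convergence in distributions. They therefore hold
for $\partial^\alpha F$ as a measure, and extend to general symbols by Step 3 of
the same proof. A measure whose translates are continuous in total variation is
the norm limit of its mollifications, so it is absolutely continuous.
\end{proof}

\subsection{Higher-order asymptotics and spectrum}

For $u\in\M_w$ and $|\alpha|<k$, let $c_\alpha(u)$ be the coefficient of
$(i\xi)^\alpha$ in the Taylor expansion of $\hat u/\hat F$ at the origin. In
particular $c_0(u)$ is the mass of $u$.

\begin{theorem}\label{thm:spectrum}
Let $M(\psi)\le M$ and $\Lambda(\psi)>0$. Put $r_*=\min\{k,\Lambda(\psi)\}$.
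\begin{enumerate}[(i)]
\item If $0<r<r_1\le\Lambda_\delta(\psi)$ and $r\le k$, then for all $u\in\M_w$ and
$t\ge0$,
\[
  \Big\Vert S_tu-\sum_{|\alpha|<r}c_\alpha(u)\,e^{-|\alpha|t}\,\partial^\alpha F\Big\Vert_w
  \le C(r,r_1,\delta,M)\,e^{-rt}\norm u_w.
\]
\item For $t>0$, the essential spectral radius of $S_t$ on complex $L^1_w$ is
$e^{-r_*t}$. Outside the closed disc of this radius, the spectrum consists of the
numbers $e^{-nt}$ for integers $0\le n<r_*$. Each is a semisimple eigenvalue, and
$\{\partial^\alpha F:|\alpha|=n\}$ is a basis of its eigenspace.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The identity $\hat F(\xi)=\hat\mu_t(\xi)\hat F(e^{-t}\xi)$ gives
$S_t\partial^\alpha F=e^{-|\alpha|t}\partial^\alpha F$. The coefficient
$c_\alpha(u)$ is linear in the moments of $u$ and polynomial in those of $F$, all
of order at most $|\alpha|$. Thus $|c_\alpha(u)|\le C\norm u_w$. By Proposition
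\ref{prop:regularity}, the measure
$u-\sum_{|\alpha|<r}c_\alpha(u)\partial^\alpha F$ has norm at most $C\norm u_w$.
Its Fourier transform is $o(|\xi|^{\lceil r\rceil-1})$ at the origin, so its
moments of order less than $r$ vanish. Now apply Proposition \ref{prop:decay}.

(ii) Let $0<r<r_*$. By the above, $L^1_w$ is the direct sum of two closed
invariant subspaces. One is spanned by the $\partial^\alpha F$ with $|\alpha|<r$,
which are linearly independent because $\hat F$ does not vanish. The other
consists of the functions whose moments of order less than $r$ vanish, and on it
$S_t$ has spectral radius at most $e^{-rt}$. Letting $r\uparrow r_*$ proves
everything except the lower bound on the essential spectral radius.

That radius equals $\lim_n\norm{S_{nt}}_{\rm ess}^{1/n}$, where
$\norm\cdot_{\rm ess}$ is the distance to the compact operators. Suppose that
$\norm{f_m}_w\le A$ for all $m$, and that
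$\liminf_{m\to\infty}\norm{S_t(f_m-f_j)}_w\ge B$ for each fixed $j$. Then
$\norm{S_t}_{\rm ess}\ge B/(2A)$, since a compact operator maps a subsequence of
$(f_m)$ to a Cauchy sequence. We use this twice, with $A=\norm G_w$.

If $k<\infty$, take the functions $f_m$ of \eqref{eq:far}. Restricting the norm to
$\{|x|\ge\sqrt m\}$ leaves the limit in \eqref{eq:far} unchanged, and makes the
contribution of $S_tf_j$ tend to zero. So $B=e^{-kt}$ is admissible.

If $\Lambda(\psi)<\infty$, take a minimizer $\omega$ in \eqref{eq:Lambda} and
$f_m=e^{im\omega\cdot x}G$. Evaluating the Fourier transform at $e^tm\omega$ gives
\[
  \norm{S_t(f_m-f_j)}_w\ge\big(1-e^{-(m-j)^2/2}\big)
  \exp\Big(-\int I_t(m\,z\cdot\omega)\,\nu(\mathrm dz)\Big),
\]
with $I_t$ as in \eqref{eq:modulus}. For $y\ne0$, the Riemann-Lebesgue lemma gives
$I_t(my)\to t$. The set $\{z\cdot\omega\ne0\}$ has finite $\nu$-measure
$\Lambda(\psi)$, so by dominated convergence $B=e^{-\Lambda(\psi)t}$ is
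admissible.

Hence $\norm{S_t}_{\rm ess}\ge e^{-r_*t}/(2A)$ for all $t>0$, which gives the
required lower bound.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{BC} V. Bally and L. Caramellino. Asymptotic development for the CLT in
total variation distance. \emph{Bernoulli} 22 (2016), 2442--2485.

\bibitem{BK} S. V. Bodnarchuk and A. M. Kulik. Conditions for existence and
smoothness of the distribution density for an Ornstein-Uhlenbeck process with
L\'evy noise. arXiv:0806.0442, 2008.

\bibitem{CT} J. A. Ca\~nizo and N. Tassi. A uniform-in-time nonlocal
approximation of the standard Fokker-Planck equation. arXiv:2407.03870, 2024.

\bibitem{CP} E. A. Carlen and \'E. Pardoux. Differential calculus and integration
by parts on Poisson space. In \emph{Stochastics, Algebra and Analysis in
Classical and Quantum Dynamics}, Kluwer, 1990, 63--73.

\bibitem{GW} T. Gallay and C. E. Wayne. Invariant manifolds and the long-time
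asymptotics of the Navier-Stokes and vorticity equations on $\R^2$.
\emph{Arch. Ration. Mech. Anal.} 163 (2002), 209--258.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot. Factorization of
non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.}
153 (2017).

\bibitem{K06} A. M. Kulik. Stochastic calculus of variations for general L\'evy
processes and its applications to jump-type SDE's with non-degenerated drift.
arXiv:math/0606427, 2006.

\bibitem{K09} A. M. Kulik. Exponential ergodicity of the solutions to SDE's with
a jump noise. \emph{Stochastic Process. Appl.} 119 (2009), 602--632.

\bibitem{MT} S. Mischler and I. Tristani. Uniform semigroup spectral analysis of
the discrete, fractional and classical Fokker-Planck equations.
\emph{J. \'Ec. polytech. Math.} 4 (2017), 389--433. Section numbers refer to
arXiv:1507.04861.

\bibitem{Sar} R. Sarkar. Spectral theory for non-local Ornstein-Uhlenbeck
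operators. arXiv:2502.15183, 2025.

\bibitem{S82} K. Sato. Absolute continuity of multivariate distributions of class
$L$. \emph{J. Multivariate Anal.} 12 (1982), 89--94.

\bibitem{S99} K. Sato. \emph{L\'evy Processes and Infinitely Divisible
Distributions}. Cambridge University Press, 1999.

\bibitem{SY} K. Sato and M. Yamazato. On distribution functions of class $L$.
\emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 273--308.

\bibitem{St} A. J. Stam. Some inequalities satisfied by the quantities of
information of Fisher and Shannon. \emph{Information and Control} 2 (1959),
101--112.

\bibitem{T} N. Tassi. Time asymptotics and scaling limits for a nonlocal
Fokker-Planck equation with heavy-tailed kernel. arXiv:2602.00375, 2026.

\bibitem{W} J. Wang. On the exponential ergodicity of L\'evy-driven
Ornstein-Uhlenbeck processes. \emph{J. Appl. Probab.} 49 (2012), 990--1004.

\end{thebibliography}
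\end{document}
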